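# Sharp collapse threshold for Gaussian beams in two-dimensional space-time nonlocal nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite-time collapse of Gaussian initial conditions is studied for the two-dimensional parity-time (PT) and reverse-time (RT) nonlocal nonlinear Schrödinger equations. For a PT beam of amplitude $A$ displaced by a large distance $a$, the threshold between global existence and collapse is proved to be $A\sim4a$, and the collapse time is found to leading order. For an RT beam, the threshold amplitude is shown to be comparable to the velocity. In both cases collapse occurs at every negative quasi-power, so the critical quasi-power suggested by earlier simulations does not exist. The proofs rest on a variance identity on the imaginary axis and on the stability of a trapped bound state up to its complex singularities.

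## 1. Introduction

For the two-dimensional focusing cubic nonlinear Schrödinger (NLS) equation, two conserved quantities largely decide whether a beam collapses. Negative energy and finite variance force blow-up [1], and power below that of the ground state excludes it [2].

In the nonlocal equations of Ablowitz and Musslimani [3, 4], the corresponding quantities have no sign. In one dimension, Genoud [5] obtained blow-up from small data using explicit solitons. Inverse scattering gives global existence for certain small data [6] and continuation past blow-up [7]. Chen, Lu and Wang [8] treated data with one-sided Fourier support. In higher dimensions integrability is lost, although the Schrödinger symmetries and moment identities survive [9].

Cole, Aurko and Musslimani [10] studied the two-dimensional problem numerically for Gaussian data. They found that their quasi-variance can vanish without collapse. They also suggested that solutions are global when the quasi-power lies in an interval $P_{\rm cr}<P<0$, with $P_{\rm cr}\approx-2.73$ in the PT cases, and they fitted the collapse time by an inverse square root. We are not aware of a rigorous collapse threshold for these data.

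In this paper we find the threshold for the isotropic Gaussians of [10], whose width can be scaled to one. The data are as follows.

- **PT:** $q(\mathbf x,0)=Ae^{-|\mathbf x-\mathbf x_0|^2}$. Put $a=|x_0|$ for the partial reduction (reflection in $x$), and $a=|\mathbf x_0|$ for the full one.
- **RT:** $q(\mathbf x,0)=Ae^{-|\mathbf x-\mathbf x_0|^2-ivx}$ with $vx_0\in\pi\mathbb Z$. Put $a=|v|/2$.

Let $T$ be the forward lifespan and $q_{\max}(t)=\|q(t)\|_\infty$. We say that the solution *collapses* if $T<\infty$, in which case $\int_0^Tq_{\max}^2\,dt=\infty$. It *disperses* if $T=\infty$ and $q_{\max}(t)=O(1/t)$.

**Theorem 1 (PT).** *Let $\delta>0$. For all sufficiently large $a$, the solution disperses if $A\le(4-\delta)a$ and collapses if $A\ge(4+\delta)a$. If $A=4\kappa a$ with $\kappa>1$ fixed, then*
$$T=\frac{a}{4\sqrt{\log\kappa}}\,(1+o(1)),\qquad a\to\infty .$$

**Theorem 2 (RT).** *There is a constant $C$ such that, for all sufficiently large $a$, the solution disperses if $A\le a/4$ and collapses if $A\ge Ca$.*

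**Theorem 3 (fixed quasi-power).** *Fix $P<0$. In each case, $T$ is nonincreasing in $a$ and tends to zero as $a\to\infty$. Hence there is a finite $a_c(P)$ such that the solution is global for $a<a_c$ and collapses for $a>a_c$. Let $R$ be the large root of $8\pi R^2e^{-2R^2}=|P|$. As $P\to0^-$, we have $a_c=R+o(1/R)$ in the PT cases and $a_c=R+O(1/R)$ in the RT case.*

The nonlocal solutions will be identified with complex displacements of one classical solution, so that collapse occurs when a complex singularity reaches the real plane. This mechanism is known for the complex KdV equation [11]. Exponentiated Galilean operators were used for analytic smoothing by Hayashi and Saitoh [12]. Cancès, Kemlin and Levitt [13] bounded the analyticity strip of a stationary cubic problem by means of an ODE on the imaginary axis. Here the singularities of a time-dependent solution must be located precisely, and from both sides.

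The paper is organized as follows. Sec. 2 gives the reduction to the classical equation. The variance identity and a collapse criterion are derived in Sec. 3. The stability analysis is in Sec. 4, and the theorems are proved in Sec. 5. We conclude in Sec. 6.

## 2. Two-dimensional $q,r$ system

With $\mathbf x=(x,y)$, the system and its quasi-power are
$$iq_t=\Delta q-2rq^2,\qquad -ir_t=\Delta r-2qr^2,\qquad P=\iint qr\,dx\,dy. \tag{1}$$
The reductions are $r=-\bar q(-x,y,t)$ (partial PT), $r=-\bar q(-x,-y,t)$ (full PT) and $r=-q(x,y,-t)$ (RT). By uniqueness, each persists if it holds at $t=0$.

System (1) is invariant under Euclidean motions and under $(q,r)\mapsto(-q,-r)$. The data therefore reduce to
$$\begin{aligned}\text{PT:}&\quad q_0=Ae^{-(x-a)^2-y^2},\quad r_0=-Ae^{-(x+a)^2-y^2},\\ \text{RT:}&\quad q_0=-r_0=Ae^{-|\mathbf x|^2+2iax}.\end{aligned}\tag{2}$$
In particular, the partial and full PT problems coincide. In all cases
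$$P=-\tfrac\pi2\varepsilon^2,\qquad \varepsilon:=Ae^{-a^2}.$$
For small $\varepsilon$, the number $R$ in Theorem 3 is the large root of
$$\varepsilon e^{R^2}=4R. \tag{3}$$

Let $\mathcal H=-\Delta+4|\mathbf x|^2$. We work in its domain $\Sigma=\{f\in H^2:|\mathbf x|^2f\in L^2\}$, with the norms
$$\|f\|_\Lambda=\|(1+\Lambda^{-2}\mathcal H)f\|_{L^2}\simeq\|f\|_{L^2}+\Lambda^{-2}\big(\|\nabla^2f\|_{L^2}+\||\mathbf x|^2f\|_{L^2}\big).$$
We take $\Lambda=1$ except in Sec. 4. The Gagliardo–Nirenberg inequalities give, uniformly in $\Lambda\ge1$,
$$\begin{gathered}\|f\|_\infty\le C\Lambda\|f\|_\Lambda,\qquad \|fg\|_\Lambda\le C\big(\|f\|_\infty\|g\|_\Lambda+\|g\|_\infty\|f\|_\Lambda\big),\\ \|Vf\|_\Lambda\le C\sum_{j\le2}\Lambda^{-j}\|\nabla^jV\|_\infty\|f\|_\Lambda .\end{gathered}\tag{4}$$
Hence (1) is locally well posed in $\Sigma$, and a solution continues as long as $\int(\|q\|_\infty^2+\|r\|_\infty^2)\,dt$ is finite.

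### 2.1 Lens transformation

Following [14], put $4t=\tan\theta$ and
$$(q,-\bar r)(\mathbf x,t)=\cos\theta\;e^{-i|\mathbf x|^2\sin\theta\cos\theta}\,(Q,S)(\mathbf x\cos\theta,\theta). \tag{5}$$
Then (1) becomes
$$-4iQ_\theta=\mathcal HQ-2Q^2\bar S,\qquad -4iS_\theta=\mathcal HS-2S^2\bar Q. \tag{6}$$
Let $\Theta$ be the lifespan of (6) in $\Sigma$. If $\Theta<\pi/2$, then $T=\frac14\tan\Theta$, and otherwise $T=\infty$. If $\Theta>\pi/2$, the solution disperses.

### 2.2 Complex displacements

Let $w$ be the radial solution of the classical trapped equation
$$-4iw_\theta=\mathcal Hw-2|w|^2w,\qquad w(0)=w_0=\varepsilon e^{-|\mathbf x|^2}. \tag{7}$$
For $\zeta=\alpha+i\beta$, define $D_\zeta=\exp(2\alpha x-i\beta\partial_x)$ by the spectral theorem. When $\beta\ne0$, the generator equals $e^{-i\alpha x^2/\beta}(-i\beta\partial_x)e^{i\alpha x^2/\beta}$. The Paley–Wiener theorem then describes the domain of $D_\zeta$ and gives
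$$D_\zeta f=e^{2\alpha x-i\alpha\beta}f(x-i\beta,y). \tag{8}$$
The oscillator flow rotates the pair $(2x,-i\partial_x)$. This fact and (8) give
$$e^{i\theta\mathcal H/4}D_\zeta=D_{e^{i\theta}\zeta}\,e^{i\theta\mathcal H/4},\qquad D_\zeta(fg\bar h)=D_\zeta f\;D_\zeta g\;\overline{D_{-\zeta}h}, \tag{9}$$
$$D_\zeta w_0=\varepsilon e^{|\zeta|^2}e^{-(x-\alpha)^2-y^2+2i\beta x-i\alpha\beta}. \tag{10}$$

Let $K=-K\subset\mathbb C$ be compact and convex, with height $\operatorname{ht}K=\max_K\operatorname{Im}\zeta$. Let $X(K)$ be the Banach space of those $f$ for which $\zeta\mapsto D_\zeta f$ is continuous from $K$ to $\Sigma$, with norm $\max_K\|D_\zeta f\|_\Lambda$. Its elements are holomorphic in $x$ for $|\operatorname{Im}x|<\operatorname{ht}K$.

We say that $w$ *lives in $K$* on an interval if $e^{-i\theta\mathcal H/4}w$ is continuous there with values in $X(K)$. In that case $w(\theta)\in X(e^{i\theta}K)$. By (4), (9) and the contraction principle, $w$ lives in $K$ for a time at least $c\|w_0\|_{X(K)}^{-2}$, during which its norm at most doubles. It continues to live in $K$ as long as this norm stays bounded.

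**Lemma 1.** *Put $\zeta=a$ in the PT case and $\zeta=ia$ in the RT case.*

*(i) The maximal interval on which $w$ lives in the segment $[-\zeta,\zeta]$ is $[0,\Theta)$. On it,*
$$Q=D_{e^{i\theta}\zeta}\,w,\qquad S=D_{-e^{i\theta}\zeta}\,w,\qquad S(x,y)=Q(-x,y).$$
*In particular, $\Theta$ is nonincreasing in $a$ at fixed $\varepsilon$.*

*(ii) Suppose that $w$ lives in $K$ on $[0,\theta_0]$, that $\Theta>\theta_1$, and that $|\operatorname{Im}(e^{i\theta}\zeta)|\le\operatorname{ht}(e^{i\theta}K)$ on $[\theta_1,\theta_0]$. Then $\Theta>\theta_0$.*

*Proof.* By (9) and (10), the stated pair solves (6) with the data (2) as long as $w$ lives in the segment. The reflection identity holds because $w$ is even. To finish (i), it suffices to show that the endpoints control the segment:
$$\max_{|s|\le1}\|D_{s\zeta}f\|_1\le C_\zeta\max_\pm\|D_{\pm\zeta}f\|_1 .$$
Let $\mathcal B$ be the generator of $D_\zeta$. For real $\sigma$, the operator $e^{i\sigma\mathcal B}$ is a translation combined with a modulation, and its norm on $\Sigma$ is at most $C_\zeta(1+\sigma^2)$. The estimate follows from the maximum principle for $e^{z^2}\langle e^{z\mathcal B}f,(1+\mathcal H)g\rangle$ on $|\operatorname{Re}z|\le1$, with $g$ a Schwartz function.

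For (ii), note from (8) that $D_{\zeta'}w\,\overline{D_{-\zeta'}w}$ depends only on $\operatorname{Im}\zeta'$. Choose $\zeta'\in e^{i\theta}K$ with the same imaginary part as $e^{i\theta}\zeta$. Then $Q\bar S$ is bounded in $\Sigma$ for $\theta_1\le\theta<\min(\Theta,\theta_0)$. System (6) is linear with this potential, so Gronwall's inequality excludes $\Theta\le\theta_0$. ∎

Thus, while $\theta<\min(\Theta,\pi/2)$, the function $w$ is holomorphic for $|\operatorname{Im}x|<a\sin\theta$ in the PT case, and for $|\operatorname{Im}x|<a\cos\theta$ in the RT case.

## 3. Variance identity on the imaginary axis

The density $qr$ has no sign on the real plane, but a sign is recovered on the imaginary axis. Since $w$ is radial, $f(x,\theta)=w(x,0,\theta)$ satisfies
$$4if_\theta=f_{xx}+x^{-1}f_x-4x^2f+2f^2\,\overline{f(\bar x,\theta)}$$
throughout its strip of analyticity. By Cauchy's estimates and the equation, $f$ is jointly smooth there. Since $f$ is even, $W(\rho,\theta)=f(i\rho,\theta)$ satisfies
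$$4iW_\theta=-\Delta W+4\rho^2W+2|W|^2W,\qquad \Delta=\partial_\rho^2+\rho^{-1}\partial_\rho . \tag{11}$$
This is a *defocusing* radial NLS equation, with growing data $W(\rho,0)=\varepsilon e^{\rho^2}$. For a weight $\chi\in C^4$ compactly supported in $\rho>0$, the standard virial computation gives
$$16\frac{d^2}{d\theta^2}\int\chi|W|^2\rho\,d\rho=\int\Big[4\chi''|W_\rho|^2+2\Delta\chi\,|W|^4-(\Delta^2\chi+16\rho\chi')|W|^2\Big]\rho\,d\rho. \tag{12}$$

We use (12) in the manner of Kaplan's test function method [15]. Fix $\chi_0\ge0$, smooth on $(0,\infty)$, with $\chi_0(s)=\max(s,0)^8$ for $s\le1$ and $\chi_0(s)=0$ for $s\ge3/2$. For $0<L\le b/2$, set
$$\chi(\rho)=\chi_0\Big(\frac{b-\rho}{L}\Big),\qquad I(\theta)=\frac Lb\int\chi|W|^2\rho\,d\rho .$$

**Lemma 2.** *There is an absolute constant $C_1$ with the following property. Let $W$ be a smooth solution of (11) on $[b-\frac32L,b]\times[\theta_1,\theta_2]$. Suppose that, for some $B\ge1$,*
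$$L^2|W|^2+L^4|W_\rho|^2\le B\qquad\text{whenever } b-\tfrac32L\le\rho\le b-L. \tag{13}$$
*If $I(\theta_1)\ge C_1B\sqrt{1+bL^3}$ and $I'(\theta_1)\ge0$, then*
$$\theta_2-\theta_1\le C_1L^2I(\theta_1)^{-1/2}.$$
*The same holds backward in time from $\theta_2$ if $I'(\theta_2)\le0$.*

*Proof.* Put $s=(b-\rho)/L$ and $n=L^2|W|^2$. On $0\le s\le1$ we have $\rho\ge L$, so
$$\chi'\le0,\qquad \chi''\ge0,\qquad \Delta\chi\ge48s^6L^{-2},\qquad |\Delta^2\chi|\le Cs^4L^{-4}.$$
There the bracket in (12) is at least
$$L^{-6}(96s^6n^2-Cs^4n)\ge L^{-6}(48s^6n^2-C).$$
On $1\le s\le3/2$, (13) bounds its modulus by $CL^{-6}(1+bL^3)B^2$. Also $\frac14\le\rho/b\le1$ throughout, and the Cauchy–Schwarz inequality gives $I\le(\int_0^1s^6n^2ds)^{1/2}+CB$. Therefore
$$L^4I''\ge cI^2-C(1+bL^3)B^2 .$$
If $C_1$ is large, then $I$ increases and $L^4I''\ge cI^2/2$ on the whole interval. Multiplying by $I'$ gives $L^4(I')^2\ge\frac c3\big(I^3-I(\theta_1)^3\big)$. One more integration gives the bound. The backward case is symmetric. ∎

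## 4. Stability analysis in the complex domain

To locate the singularities of $w$ for small $\varepsilon$, we compare it with a stationary solution of (7).

### 4.1 The trapped bound state

**Lemma 3.** *For small $\varepsilon$, there are $\lambda\in\mathbb R$ and a real radial solution $\phi=\varepsilon e^{-|\mathbf x|^2}g$ of $\mathcal H\phi-2\phi^3=\lambda\phi$ with the following properties.*

*(a) For fixed $d>0$ and small $\varepsilon$, the function $g$ is holomorphic and bounded by $C_d$ on $\{\mathbf z\in\mathbb C^2:|\operatorname{Im}\mathbf z|\le R-d/R\}$.*

*(b) If $|\operatorname{Im}\mathbf z|\le R-1$, then $|g(\mathbf z)-1|\le C\varepsilon^2(1+|\operatorname{Re}\mathbf z|)+C\varepsilon e^{|\operatorname{Im}\mathbf z|^2}$.*

*(c) As $\varepsilon\to0$, $R^{-1}\phi\big(i(R-s/R),0\big)\to2/\sinh2s$ in $C^1_{\rm loc}(0,\infty)$.*

*Proof. Construction.* With $\lambda=4-\nu$ and $\mathcal L=-\Delta+4\mathbf x\cdot\nabla$, the equation reads
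$$(\mathcal L+\nu)g=F(g):=2\varepsilon^2e^{-2|\mathbf x|^2}g^3 .$$
Let $\langle\cdot\rangle$ denote the mean against $\gamma=\frac2\pi e^{-2|\mathbf x|^2}d\mathbf x$. Mehler's formula is
$$e^{-s\mathcal L}f(\mathbf x)=\int f\big(e^{-4s}\mathbf x+\sqrt{1-e^{-8s}}\,\mathbf y\big)\,d\gamma(\mathbf y).$$
It shows that $e^{-s\mathcal L}$ preserves positive definite functions, that is, Fourier transforms of finite positive measures. Comparing the two Gaussian measures in total variation, it also gives
$$|e^{-s\mathcal L}f(\mathbf x)-\langle f\rangle|\le Ce^{-4s}(1+|\mathbf x|)\|f\|_\infty. \tag{14}$$

Put $\|f\|_*=\sup|f|/(1+|\mathbf x|)$. The continuous radial positive definite functions with $\|g-1\|_*\le1/2$ form a complete metric space. On it $|g|\le g(0)\le3/2$. Moreover $F(g)$ is nonzero and positive definite, so $\nu(g):=\langle F(g)\rangle>0$. Define
$$\mathcal Tg=\int_0^\infty e^{-\nu(g)s}e^{-s\mathcal L}F(g)\,ds=1+\int_0^\infty e^{-\nu(g)s}\big(e^{-s\mathcal L}F(g)-\langle F(g)\rangle\big)\,ds .$$
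The first expression is positive definite. We have $\|F(g_1)-F(g_2)\|_\infty\le C\varepsilon^2\|g_1-g_2\|_*$. So by (14), the second expression shows that $\mathcal T$ maps the space into itself with Lipschitz constant $C\varepsilon^2$. Its fixed point solves the equation and satisfies
$$\|g-1\|_*\le C\varepsilon^2,\qquad 0<\nu\le C\varepsilon^2,\qquad g=\int e^{i\mathbf k\cdot\mathbf x}d\mu(\mathbf k),$$
with $\mu\ge0$ radial. By elliptic regularity, $g$ is real analytic.

*Continuation.* Near $\rho=0$, the function $G(\rho)=g(i\rho,0)$ solves
$$G''+(\rho^{-1}+4\rho)G'+\nu G=2\varepsilon^2e^{2\rho^2}G^3. \tag{15}$$
A characteristic function that is analytic at the origin is given by its Fourier integral in a strip. If that strip is finite, its boundary points on the imaginary axis are singular [16, Theorem 7.1.1]. So, as long as the solution of (15) exists, it equals $\int\cosh(\rho k_1)\,d\mu$. In particular, $G$ is increasing, $g$ is holomorphic in the corresponding tube, and $|g(\mathbf z)|\le G(|\operatorname{Im}\mathbf z|)$.

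Equation (15) implies $(\rho e^{2\rho^2}G')'\le2\varepsilon^2\rho e^{4\rho^2}G^3$. Since $G$ increases, this gives
$$0\le G'\le\varepsilon^2G^3\,\frac{\sinh2\rho^2}{2\rho},\qquad G(0)^{-2}-G(\rho)^{-2}\le\frac{C\varepsilon^2e^{2\rho^2}}{1+\rho^2}. \tag{16}$$
By (3), there is an absolute $s_0$ such that, for small $\varepsilon$, $G$ exists and is at most $2$ on $[0,R-s_0/R]$.

Put $\Gamma_\varepsilon(s)=G(R-s/R)$. By (3), the coefficients of its equation converge locally uniformly to those of
$$\Gamma''-4\Gamma'=32e^{-4s}\Gamma^3 .$$
By (16), the family $\Gamma_\varepsilon$ is precompact in $C^1_{\rm loc}[s_0,\infty)$, and each limit obeys $|\Gamma-1|+|\Gamma'|\le Ce^{-4s}$. Each limit therefore solves
$$\Gamma(s)=1+8\int_s^\infty\big(1-e^{-4(\sigma-s)}\big)e^{-4\sigma}\Gamma(\sigma)^3\,d\sigma .$$
The unique bounded solution of this Volterra equation is $\Gamma=(1-e^{-4s})^{-1}$. Continuous dependence for ODEs extends the convergence to $C^1_{\rm loc}(0,\infty)$. This proves (a). It also proves (c), because $\varepsilon e^{(R-s/R)^2}/R\to4e^{-2s}$.

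For (b), let $\rho=|\operatorname{Im}\mathbf z|$ and $J=G(\rho)-G(0)$. By (16), $J\le C\min(1,\varepsilon^2e^{2\rho^2})$. We integrate the inequality
$$|e^t-1|\le2(\cosh t-1)+\sqrt{2(\cosh t-1)}$$
against $\mu$, with $t=-\mathbf k\cdot\operatorname{Im}\mathbf z$. This gives $|g(\mathbf z)-g(\operatorname{Re}\mathbf z)|\le2J+\sqrt{2G(0)J}$, and (b) follows. ∎

### 4.2 Growth of perturbations

Near its singularities $\phi^2$ has size $R^2$, so a direct Gronwall estimate loses a factor $e^{CR^2}$, which is too much. We instead use a rotating ellipse, which approaches the singularities only for a time $O(1/R)$. In this subsection $\Lambda=R$.

**Proposition 4.** *Fix $d,\eta\in(0,1)$ and let $b=R-d/R$. For $\theta_0\in[\eta,\pi/2]$, put*
$$E_\theta=e^{i(\theta-\theta_0)}\{\alpha+i\beta:\ 2\alpha^2+\beta^2\le b^2\}.$$
*There is $c>0$ such that, for small $\varepsilon$ and uniformly in $\theta_0$, the solution $w$ lives in $E_0$ on $[0,\theta_0]$ and*
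$$\|e^{-i\lambda\theta/4}w(\theta)-\phi\|_{X(E_\theta)}\le e^{-cR^2}.$$

*Proof.* The difference $h=e^{-i\lambda\theta/4}w-\phi$ satisfies
$$-4ih_\theta=(\mathcal H-\lambda)h-2\big(2\phi^2h+\phi^2\bar h+2\phi|h|^2+\phi h^2+|h|^2h\big). \tag{17}$$
Let $N(\theta)=\|h(\theta)\|_{X(E_\theta)}$. By (3), (10), Lemma 3(a) and Cauchy's estimates on polydiscs of radius $d/(4R)$, we have $\|\phi\|_{X(E_\theta)}\le CR$.

*Geometry.* Put $\sigma=\sin(\theta_0-\theta)$. In real coordinates, $E_\theta=\{\zeta:\zeta^TM^{-1}\zeta\le b^2\}$, where $M$ is a rotation of $\operatorname{diag}(\frac12,1)$ with
$$M_{22}=1-\tfrac12\sigma^2,\qquad M_{12}^2+M_{22}^2=1-\tfrac34\sigma^2 .$$
With $m=M_{12}/M_{22}$,
$$\zeta^TM^{-1}\zeta=\frac{M_{22}}{\det M}(\alpha-m\beta)^2+\frac{\beta^2}{M_{22}} .$$
So if $\zeta=\alpha+i\beta\in E_\theta$, then $\zeta'=(\alpha-2m\beta)-i\beta$ also lies in $E_\theta$. Moreover,
$$\beta^2\le b^2(1-\tfrac12\sigma^2),\qquad (1+m^2)\beta^2\le b^2\,\frac{1-\frac34\sigma^2}{1-\frac12\sigma^2}\le b^2(1-\tfrac14\sigma^2). \tag{18}$$

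*Initial error.* By (18), $(\operatorname{ht}E_0)^2\le R^2(1-\frac12\sin^2\eta)$. Also
$$D_\zeta h(0)=(D_\zeta w_0)\,\big(1-g(x-i\beta,y)\big).$$
Lemma 3(b), (3), (10) and Cauchy's estimates therefore give $N(0)\le e^{-2cR^2}$ for some $c=c(\eta)>0$.

*Linear terms.* By (8), there is a constant $\omega$ of modulus one such that
$$D_\zeta(\phi^2h)=\phi^2(x-i\beta,y)\,D_\zeta h,\qquad D_\zeta(\phi^2\bar h)=\omega\,e^{4m\beta x}\phi^2(x-i\beta,y)\,\overline{D_{\zeta'}h}.$$
By Lemma 3(a), (3) and (18), both multipliers are bounded by
$$C\varepsilon^2e^{2(1+m^2)\beta^2}\le CR^2e^{-b^2\sigma^2/2}.$$
The same bound holds for complex $x,y$ within $d/(4R)$ of the real axes. Hence it also holds for $R^{-j}\nabla^j$ of the multipliers, $j\le2$, and (4) applies.

*Conclusion.* By (4) and (9), the remaining terms in (17) have norm at most $C(R^3N^2+R^2N^3)$. The linear flow is an isometry between the spaces $X(E_\theta)$. So, while $N\le R^{-2}$,
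$$N(\theta)\le N(0)+C\int_0^\theta\Big(R^2e^{-\frac12b^2\sin^2(\theta_0-\tau)}+R\Big)N(\tau)\,d\tau .$$
The coefficient has integral $O(R)$ over $[0,\theta_0]$. Thus $N\le e^{CR}N(0)\le e^{-cR^2}$. This closes the bootstrap and continues the solution to $\theta_0$. ∎

## 5. Collapse dynamics of Gaussian initial conditions

### 5.1 Fixed quasi-power

Monotonicity of $T$ follows from Lemma 1. We next show that $\Theta\to0$ as $a\to\infty$, uniformly for $\varepsilon$ in a compact subset of $(0,\infty)$.

Take $b$ large, $L=b/2$ and $\theta_*=e^{-0.7b^2}$. By (10), the norm of $w_0$ on the disc $|\zeta|\le b/2+1$ is at most $e^{0.3b^2}$. So $w$ lives in that disc on $[0,\theta_*]$, and (13) holds there with $B=e^{0.7b^2}$.

Since $W(\rho,0)=\varepsilon e^{\rho^2}$ is real, $I'(0)=0$. Also $I(0)\ge e^{1.9b^2}$, so $C_1L^2I(0)^{-1/2}<\theta_*$. By Lemma 2, $W$ cannot be smooth on $[b/4,b]\times[0,\theta_*]$.

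In the RT case, it follows that $\Theta\le\theta_*$ once $a\cos\theta_*>b$. In the PT case, $w$ lives in the disc $|\zeta|\le b+1$ on some interval $[0,\theta_b]$ that does not depend on $a$. If $a\sin\theta_b>b$, Lemma 1 supplies the analyticity at later times. So again $\Theta\le\theta_*$. Since $b$ is arbitrary, this proves the first two assertions of Theorem 3.

If $\varepsilon>2$, the classical solution with $a=0$ has energy $\pi\varepsilon^2-\pi\varepsilon^4/4<0$, and it collapses [1]. By monotonicity, we conclude that for each $\varepsilon_0>0$ there is $a_0$ such that
$$T<\infty\qquad\text{whenever }\varepsilon\ge\varepsilon_0\text{ and }a\ge a_0. \tag{19}$$
It therefore remains to consider small $\varepsilon$.

### 5.2 RT collapse dynamics

*Collapse.* Let $A=Ma$, where $M$ is a large constant and $a$ is large. Put
$$\ell=\tfrac12\log M,\qquad \beta=a-\ell/a,\qquad b=a-1/a,\qquad L=\ell/a .$$
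Let $u$ be the classical NLS solution that corresponds to $w$ under (5). The norm $(2\pi)^{-2}\int e^{\beta|k_1|}|\hat u|\,d\mathbf k$ is submultiplicative, and it is invariant under conjugation and under the free flow. Initially it is at most $2\varepsilon e^{\beta^2}\le4a$. It therefore stays below $8a$ for $\theta\le c/a^2$, with $c$ absolute.

On this interval, $\sec\theta=1+O(a^{-4})$ and
$$w(z,0,\theta)=\sec\theta\;e^{iz^2\tan\theta}\,u(z\sec\theta,0,t).$$
Hence $|w(z,0,\theta)|\le Ca$ for $|z|\le a-(\ell+\frac12)/a$. By Cauchy's estimate, (13) holds with $B=C\ell^4$.

We have $bL^3\le1$ and $I'(0)=0$. Integrating over $b-2/a\le\rho\le b-1/a$ gives $I(0)\ge c'M^2\ell^{-7}$. If $\Theta>c/a^2$, then $W$ is smooth up to $\rho=b$ on $[0,c/a^2]$, because $a\cos\theta>b$ there. Lemma 2 would give $c\le C\ell^{11/2}/M$, which is false for large $M$. So the solution collapses.

Now let $A\ge Ma$ with $\varepsilon$ small. There is a large $a'\le a$ with $\varepsilon e^{a'^2}=Ma'$. Monotonicity gives collapse in this case, and (19) covers the other values of $\varepsilon$.

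*Dispersion.* Let $A\le a/4$. As in [8], we exploit one-sided Fourier support. Consider functions $\int e^{i(\mathbf k\cdot\mathbf x+\omega t)}d\mu$, normed by the total variation of a complex measure $\mu$ supported in
$$k_1\ge a,\qquad |k_2|\le k_1/2,\qquad |\omega|\le|\mathbf k|^2 .$$
Any two such wavevectors have scalar product at least $\frac34a^2$. A product of three modes therefore stays in this set and satisfies $|\mathbf k|^2-|\omega|\ge\frac92a^2$. The Duhamel integral of such a product has amplitude
$$\frac{e^{i\omega t}-e^{\pm i|\mathbf k|^2t}}{i(\omega\mp|\mathbf k|^2)},$$
so the trilinear Duhamel map has norm at most $4/(9a^2)$.

Truncate $\hat q_0$ and $\hat r_0$ to the disc $|\mathbf k-(2a,0)|\le a/2$. For these data, the Duhamel map of (1) is a contraction on the ball of radius $2A$. This gives a global solution.

We compare it with the true solution in the algebra of Fourier transforms of finite measures on $\mathbb R^2$. The initial difference has norm $Ae^{-a^2/16}$. While the difference is below $A$, Gronwall's inequality bounds it by $Ae^{-a^2/16+54A^2t}$. This is less than $A$ for $t\le1/60$. Hence $\Theta>\theta_1:=\arctan(1/15)$.

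On the disc $|\zeta|\le a\cos\theta_1$, the norm of $w_0$ is at most $Ca^2Ae^{-a^2\sin^2\theta_1}$, which tends to zero. So $w$ lives in this disc on $[0,\pi/2]$, and Lemma 1(ii) gives $\Theta>\pi/2$.

This proves Theorem 2. The estimate $a_c=R+O(1/R)$ follows from it and (3).

### 5.3 PT collapse dynamics

*Lower bound on the lifespan.* Fix $d,\eta\in(0,1)$, and let $\theta_0\in[\eta,\pi/2]$ satisfy $a\sin\theta_0\le R-d/R$. For $0\le\theta\le\theta_0$,
$$a\sin\theta\le a\sin\theta_0\cos(\theta_0-\theta)\le\operatorname{ht}E_\theta .$$
Proposition 4 and Lemma 1(ii) show that, for small $\varepsilon$,
$$a\sin\theta_0\le R-d/R\quad\Longrightarrow\quad\Theta>\theta_0. \tag{20}$$
In particular, the solution disperses if $a\le R-d/R$.

*Upper bound on the lifespan.* Fix $\delta\in(0,1)$ and $M>1$, and suppose that $R+3\delta/R\le a\le MR$. Define $\theta_1\in(0,\pi/2)$, $b$, $L$ and $J$ by
$$a\sin\theta_1=R+2\delta/R,\qquad b=R+\delta/R,\qquad L=2\delta/R,\qquad J=[\theta_1,\theta_1+2L^2].$$
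Since $\cos\theta_1\ge c\sqrt\delta/R$, we have $J\subset[1/M,\pi/2)$ for small $\varepsilon$.

Suppose that $\Theta>\theta_1+2L^2$. Then $W$ is smooth for $0<\rho\le b$ and $\theta\in J$. Fix $d\in(0,\delta/2)$ and apply Proposition 4 with each $\theta_0\in J$. Together with Lemma 3(c), it gives
$$R^{-1}e^{-i\lambda\theta/4}\,W(R-s/R,\theta)\to\frac{2}{\sinh2s}$$
uniformly for $\theta\in J$ and $d\le s\le2$. By Cauchy's estimate, the convergence holds in $C^1$ for $\delta\le s\le2\delta$.

The range $\delta\le s\le2\delta$ is exactly the region in (13). So (13) holds with an absolute constant $B$, and $bL^3\le1$. On the other hand, $\chi\ge2^{-8}$ for $d\le s\le\delta$. Hence
$$I(\theta)\ge c\,\delta\int_d^\delta\frac{ds}{s^2}=c\Big(\frac\delta d-1\Big)\qquad\text{on }J,$$
with $c$ absolute.

Choose $\delta/d$ to be a large absolute constant. Apply Lemma 2 from the midpoint of $J$, forward if $I'\ge0$ there and backward otherwise. It gives $L^2\le C_1L^2I^{-1/2}<L^2$, a contradiction. Thus
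$$\Theta\le\theta_1+8\delta^2/R^2<\pi/2. \tag{21}$$

*Threshold and collapse time.* The parameters $d$ in (20) and $\delta$ in (21) are arbitrary. By monotonicity, $a_c=R+o(1/R)$, which completes the proof of Theorem 3. For fixed $\delta_0>0$, the same two bounds give
$$a\sin\Theta=R+o(1/R),\qquad T=\frac{R}{4\sqrt{a^2-R^2}}\,(1+o(1)), \tag{22}$$
uniformly for $R+\delta_0/R\le a\le MR$.

Finally, (3) is equivalent to
$$a^2-R^2=\log\frac A{4a}+\log\frac aR .$$
The function $a^2-\log a$ is increasing for large $a$, so $a-R$ and $\log(a/R)$ have the sign of $A-4a$. There are two cases.

- If $A\le(4-\delta)a$ and $a$ is large, then $\varepsilon$ is small and $a\le R-c_\delta/R$. The solution disperses by (20).
- If $A\ge(4+\delta)a$ and $\varepsilon$ is small, then $a\ge R+c_\delta/R$. The solution collapses by (21) and monotonicity. The other values of $\varepsilon$ are covered by (19).

If $A=4\kappa a$ with $\kappa>1$ fixed, then $a/R\to1$ and $a^2-R^2\to\log\kappa$. Substitution in (22) completes the proof of Theorem 1. ∎

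## 6. Conclusions

We have proved that the collapse threshold for widely displaced PT Gaussians is $A\sim4a$, and that the RT threshold is comparable to the velocity. Along the PT threshold, $|P|\sim8\pi a^2e^{-2a^2}$ tends to zero. Thus no bound on the quasi-power alone guarantees global existence, even within the Gaussian family. The value $P_{\rm cr}\approx-2.73$ in [10] should be read as the threshold at the particular amplitude $A=2.5$.

Two other observations in [10] fit this picture. First, the partial and full PT problems are equivalent by (2), which explains their common critical value. The reported critical positions, $0.8$ and $(0.62,0.5)$, lie at nearly the same distance from the origin.

Second, expanding the logarithm in Theorem 1 near the threshold $x_s=A/4$ gives
$$T\approx\frac{x_s^{3/2}}{4\sqrt{x_s-a}},$$
which is the fitted inverse square root law. With the reported $x_s=0.8$, the prefactor is $0.179$, against a fitted value of $0.18$. This is only a consistency check, since $A=2.5$ lies outside the asymptotic regime.

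The sharp RT constant, the profile at the collapse time, and the behavior exactly at threshold remain open. So do anisotropic beams and $q,r$ data of unequal widths, for which the radial structure used in Sec. 3 is not available.
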